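\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rSO}{\mathrm{SO}}
\newcommand{\rSL}{\mathrm{SL}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\h}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\bigskip\noindent{\bf #1}\ }

\begin{document}

\centerline{\LARGE\bf Partially Broken $N=4$ Supergravity}
\bigskip
\centerline{\LARGE\bf beyond Flat Groups}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all the gaugings of four dimensional $N=4$ supergravity that have a Minkowski vacuum with $N'\geq2$ supersymmetries. The number $n$ of vector multiplets and the electric and magnetic charges are arbitrary. Up to couplings that do not enter the fermion shifts, the massive gravitinos are BPS saturated if and only if the gauging is the Scherk--Schwarz one. For $N'=2$, long gravitino multiplets occur in four explicit families, and only if $n\geq6$. For $N'=3$ there are four gauge groups. One is the abelian group of the $T^6/\Z_2$ orientifold. Another is the simple group $\rSL(2,\C)$, which needs only $n=3$ and then gives a vacuum without moduli, whose massless sector is pure $N=3$ supergravity.
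\end{abstract}

\vfill\eject

\section{Introduction}

The partial breaking of local supersymmetry in flat space puts strong restrictions on the gauge group. In $N=4$ supergravity there are two classic mechanisms: the Scherk--Schwarz reduction \cite{ss}, and the gauging of translations \cite{tz} that describes three-form fluxes on the $T^6/\Z_2$ orientifold \cite{fp,kst,dfv}.

Andrianopoli, D'Auria, Ferrara and Lled\'o \cite{adfl} showed that both are gaugings of flat groups,
$$[X_\Lambda,X_0]=\mathcal{M}_\Lambda^\Sigma X_\Sigma,\qquad [X_\Lambda,X_\Sigma]=0,$$
which are electric in suitable symplectic frames. In the models they considered, the group is non abelian when the massive gravitinos are BPS, while it can be abelian when they lie in long multiplets. This leaves open whether a flat group is necessary, and which other gaugings produce the same breaking.

The question became precise once the general gauged $N=4$ theory was constructed \cite{sw,dlnt}. That theory depends on two tensors $f_{\alpha MNP}$ and $\xi_{\alpha M}$ subject to quadratic constraints, and it includes the phases of de Roo and Wagemans \cite{drw}. With these phases Wagemans had found flat vacua with $N'=1,2$, but none with $N'=3$ \cite{w}. Further models come from orientifolds and from dimensional reduction \cite{aft,vz}. The closest work to ours is that of Horst, Louis and Smyth \cite{hls}. They studied the $N'=2$ vacua of purely electric gaugings ($f_-=\xi=0$) and solved the constraints for $n\leq6$. For larger $n$ they gave solutions under an extra assumption, by which only one vector multiplet takes part in the Goldstino sector. The related breaking $N=8\to N'=4$ has been determined from scattering amplitudes by Trott \cite{trott}.

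Here we solve the $N=4$ problem for $N'\geq2$, with no restriction on $n$, $f$ or $\xi$. We find that $\xi=0$, and that $f$ is a sum of two mutually orthogonal pieces. One piece, the {\it spectator}, would by itself preserve all the supersymmetries. The other is in the following list.

\begin{center}
\begin{tabular}{c|l|l|c}
$N'$ & gauging & massive gravitinos & least $n$\\ \hline
3 & $\C^3$ (orientifold) & long & 6\\
3 & complex Heisenberg group & long & 5\\
3 & $\mathrm{ISO}(2,\C)$ & long & 4\\
3 & $\rSL(2,\C)$ & long & 3\\ \hline
2 & (a), Scherk--Schwarz & BPS & 1\\
2 & (b), (c) & long, zero central charge & 6\\
2 & (d) & long, non zero central charge & 6\\
2 & (e) & long, non zero central charge & 7
\end{tabular}
\end{center}

The families (a)--(e) are written out in Section \ref{N2}. So the BPS statement of \cite{adfl} becomes a uniqueness theorem, while for long multiplets the group need not be flat, or even solvable. Electric gaugings give only (a), which shows that the assumption of \cite{hls} holds for every $n$.

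We fix the vacuum and solve for the gauging, as in \cite{dgr,di,hls}. We also borrow from the theory of metric Lie algebras the reduction by a null ideal \cite{mr}. Section \ref{pre} sets up the Killing spinor equations and proves that $\xi=0$. Section \ref{N4} describes the spectators. The cases $N'=3$ and $N'=2$ are solved in Sections \ref{N3} and \ref{N2}.

\section{Gaugings and Killing spinors\label{pre}}

Let $V$ be the complexified vector representation of $\rSO(6,n)$, with the bilinear form $(x,y)=\eta_{MN}x^My^N$ and the hermitian form $\h xy=(\bar x,y)$. The matter scalars fix an orthogonal splitting $V=P\oplus Q$. The hermitian form is negative on the six dimensional space $P$ and positive on $Q$.

A subspace is {\it real} if it is stable under conjugation, {\it null} if $\h{\,}{}$ vanishes on it, and {\it isotropic} if $(\,,)$ does. The word orthogonal and the symbol $\perp$ refer to $(\,,)$. Adjoints and orthonormal sets refer to $\h{\,}{}$. We identify vectors with one-forms, and two-forms with skew operators through $A(x,y)=(Ax,y)$. Two elementary facts will be used often.

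\begin{itemize}
\item[(A)] A subspace on which $\h{\,}{}\leq0$ meets $Q$ trivially, so it projects injectively into $P$. If $U$ is null of dimension $d$, the hermitian form on $\bar U^\perp/U$ is non degenerate and has $6-d$ negative directions.
\item[(B)] Four real skew operators $D_\mu$ on a positive space commute if $[D_\mu,D_\nu]$ is anti-selfdual in $\mu\nu$. Indeed $\sum\tr[D_\mu,D_\nu]^2$ is then proportional to $\epsilon^{\mu\nu\rho\sigma}\tr D_\mu D_\nu D_\rho D_\sigma=0$.
\end{itemize}

For $s\in\C^2$ put $f_s=s^\alpha f_\alpha$ and $\xi_s=s^\alpha\xi_\alpha$. The gauge generators, eq.~(2.24) of \cite{sw}, are up to sign the pairs $\Theta(s,x)=(\sigma,\rho)\in\mathfrak{sl}(2)\oplus\mathfrak{so}(V)$ with
\begin{equation}
\sigma t=\xi_t(x)s-\tfrac12\xi_s(x)t,\qquad
\rho y=f_s(x,y,\cdot)+\tfrac12(x,y)\xi_s-\tfrac12\xi_s(y)x.\label{gen}
\end{equation}
The quadratic constraints, eq.~(2.20) of \cite{sw}, are equivalent to
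\begin{equation}
[\Theta(s,x),\Theta(t,y)]=\Theta(\sigma t,y)+\Theta(t,\rho y),\label{clos}
\end{equation}
that is, to the gauge invariance of $f$ and $\xi$. The first, second and fourth of them give $(\xi_s,\xi_t)=0$ and $\Theta(s,\xi_t)=0$.

From now on $s$ is the $\rSL(2)$ vielbein at the vacuum, and $F=f_s$, $\Xi=\xi_s$. The phase of $s$ can be chosen freely. Let $e^{ij}\in P$ be the vielbein vectors, with $e_{ij}=\overline{e^{ij}}=\frac12\epsilon_{ijkl}e^{kl}$ and $(e^{12},e_{12})=-1$. Up to overall factors, the fermion shifts of \cite{sw} are
\begin{gather*}
A_1^{ij}=\bar F(e_{kl},e^{ik},e^{jl}),\qquad
A_2^{ij}=F(e_{kl},e^{ik},e^{jl})-3\varepsilon\,\Xi(e^{ij}),\\
A_{2\,i}{}^j(a)=F(a,e_{ik},e^{jk})-\tfrac12\delta_i^j\,\Xi(a),\qquad a\in Q.
\end{gather*}
The sign $\varepsilon=\pm1$ depends on index conventions and will play no role. A spinor $q$ defines an unbroken supersymmetry of Minkowski space when its contraction with the first index of each shift vanishes. The field equations then hold, and by the Ward identity $N'=\dim\ker A_1$.

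Take $q$ along the first axis, and put $L_q=\spn(e_{12},e_{13},e_{14})$ and $\mu_q=\sum_kF(e_{1k},e^{1k},\cdot)$. The conditions read
\begin{gather}
F(L_q,L_q,L_q)=F(\bar L_q,\bar L_q,\bar L_q)=F(L_q,L_q,Q)=0,\nonumber\\
\mu_q=0\ \hbox{on }L_q,\qquad \mu_q=\varepsilon\Xi\ \hbox{on }\bar L_q,\qquad \mu_q=\tfrac12\Xi\ \hbox{on }Q.\label{ks1}
\end{gather}

Suppose now that they hold for all $q$ in the plane of the first two axes. Put $z=e_{12}$, $P_2=\spn(z,\bar z)$ and $P=P_2\oplus P_4$. Then $L_q=\C z\oplus\ell_q$, where $\ell_q$ runs over one of the two families of isotropic planes of $P_4$. We orient $P_4$ so that the two-forms vanishing on all the $\ell_q$ are the anti-selfdual ones. The spinor orthogonal to $q$ has the plane $\bar\ell_q$. Comparing (\ref{ks1}) for the two spinors gives
\begin{gather}
\Xi(\bar z)=0,\qquad F(z,P_4,Q)=0,\qquad F(z,\bar z,\cdot)=\tfrac12\Xi_Q+\tfrac\varepsilon2\Xi_4,\nonumber\\
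F(w,\cdot,\cdot)|_{P_4}\ \hbox{is anti-selfdual for } w\in P_2\oplus Q,\label{ks2}
\end{gather}
where $\Xi_Q$ and $\Xi_4$ are the components of $\Xi$ in $Q$ and $P_4$. The remaining $2\times2$ block of $\bar A_1$ is the anti-selfdual form
$$M=F(\bar z,\cdot,\cdot)|_{P_4}.$$
The gravitino masses are proportional to its singular values, and $N'=2$ exactly when $M$ is invertible.

\step{The tensor $\xi$ vanishes if $N'\geq2$.}
Let $(\sigma,\rho)=\Theta(s,z)$ and $\lambda=\Xi(z)$. By (\ref{gen}) and (\ref{ks2}), $\rho$ preserves $P$ and $Q$, and
$$\sigma s=\tfrac\lambda2s,\quad\sigma\bar s=-\tfrac\lambda2\bar s,\quad
\rho z=-\tfrac\lambda2z,\quad\rho\bar z=\tfrac\lambda2\bar z+\tfrac{\varepsilon-1}2\Xi_4.$$
So this generator, which is the central charge of the unbroken algebra, leaves the vacuum fixed, as it must. The invariance of $\xi$ gives $\rho\bar\Xi=-\frac\lambda2\bar\Xi$. Its product with $\bar z$ gives $(\varepsilon-1)\h{\Xi_4}{\Xi_4}=0$. Hence $\rho\bar z=\frac\lambda2\bar z$, and $\rho$ preserves $P_4$. The invariance of $f$ now gives
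$$M(\rho x,y)+M(x,\rho y)=-\lambda M(x,y).$$
If $N'=2$, then $M\wedge M\neq0$. As $\rho$ is traceless on $P_4$, we get $\lambda=0$. If $N'\geq3$, the vector $z$ can be chosen in a three dimensional space, and we choose it with $\Xi(z)=0$. In both cases $\sigma=0$, and $\rho$ annihilates $\Xi_Q$ and $\bar\Xi_Q$.

Assume $\Xi\neq0$. Since $\Xi$ is null, $\Xi_Q\neq0$. After a change of the phase of $s$ there is a real $y\in\spn(\Xi_Q,\bar\Xi_Q)$ with $\Xi(y)=-1$. Let $A$ be the $\mathfrak{so}(V)$ part of $\Theta(s,y)$, and let $\Delta=\bar A-A$. The equation $\rho y=0$ and the closure (\ref{clos}) give
$$Az=\tfrac12z,\qquad[A,\Delta]=[A,\bar A]=\Delta.$$
Thus $\Delta$ is nilpotent and $A\Delta^lz=(l+\frac12)\Delta^lz$. Using $\bar A\bar z=\frac12\bar z$ we find
$$(\bar z,\Delta^{l+1}z)=(\bar z,(\bar A-A)\Delta^lz)=-(l+1)(\bar z,\Delta^lz).$$
Since $(\bar z,z)=-1$, no power of $\Delta$ vanishes. This contradiction proves that $\xi=0$.

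\step{The remaining equations.}
The gauging is now a complex three-form $F$. We write
$$F_xy=[x,y]=F(x,y,\cdot),\qquad\bar F_xy=[x,y]'=\bar F(x,y,\cdot),$$
so that $F_x^\dagger=-\bar F_{\bar x}$. The constraints become
\begin{equation}
[F_x,F_y]=F_{[x,y]},\qquad[F_x,\bar F_y]=\bar F_{[x,y]}=F_{[x,y]'}.\label{qc}
\end{equation}
Equivalently, each real form $\mathrm{Re}(e^{i\theta}F)$ obeys the Jacobi identity, and the locality condition $([a,b],[c,d]')=([a,b]',[c,d])$ holds. With $\Xi=0$, eq.~(\ref{ks1}) also gives $F|_{P_4}=0$. So $N'\geq2$ is equivalent to
\begin{equation}
[z,\bar z]=0,\qquad F(z,P_4,Q)=0,\qquad[\cdot,\cdot]|_{P_4}\ \hbox{is anti-selfdual}.\label{ks}
\end{equation}

The {\it support} of $F$ is $[V,V]+[V,V]'$. We call $F'$ a {\it spectator} for $F_0$ if it solves the constraints, $F'(P,P,\cdot)=0$, and its support is orthogonal to that of $F_0$. Each term of the constraints contains a contraction between its two factors, so forms with orthogonal supports give no cross terms. Adding a spectator therefore preserves the constraints and the fermion shifts. Conversely, let $F$ and $F_0$ solve the constraints. Then $F'=F-F_0$ is a spectator as soon as
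\begin{equation}
F'(P,P,\cdot)=0,\qquad F'_w=0\ \hbox{ for $w$ in the support of }F_0.\label{spec}
\end{equation}

\section{$N'=4$ vacua\label{N4}}

All the shifts vanish exactly when $F(P,P,\cdot)=0$. The solutions are built from familiar pieces (see \cite{trott} for a related on-shell analysis). We derive them in order to make the spectators explicit.

\medskip
{\it The $N'=4$ gaugings are the sums $F=\sum_Ae^{i\theta_A}f_A$, where the $f_A$ are real and have mutually orthogonal supports. Each $f_A$ is of one of two kinds:
\begin{itemize}
\item $k\wedge a\wedge b$, with $a,b\in Q$ real and orthonormal, and $k$ a real vector orthogonal to them with $(k,k)\leq0$;
\item the structure constants of a compact simple Lie algebra on a positive subspace, in which the projection of $P$ is an abelian subalgebra.
\end{itemize}}

Such sums clearly solve all the conditions. For the converse, let $\fh\supset P$ be a maximal real subspace with $[\fh,\fh]=0$. The operators $F_h,\bar F_h$, $h\in\fh$, commute. They are normal on $\fh^\perp\subset Q$ and have no common kernel there. If $x\in\fh^\perp$ is a common eigenvector, the identity $\bar F_{[h,x]}=F_{[h,x]'}$ gives $\bar F_x=e^{-2i\theta}F_x$ for some angle $\theta$. Eigenvectors with different values of $e^{2i\theta}$ therefore commute. So $F$ is a sum over $\theta$ of real forms times $e^{i\theta}$. Their supports are orthogonal by the Jacobi identity, and each of them obeys that identity separately. We may thus take $F$ real.

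A unit root vector $x$ satisfies $[h,x]=i(\alpha,h)x$ and $[x,\bar x]=i\alpha$, with $\alpha\in\fh$ real. The orthogonal complement of the subalgebra $\fh+\spn(x,\bar x)$ is positive and invariant under it. On this complement $X=F_x$ and $H=[X,X^\dagger]=-iF_\alpha$ obey $[H,X]=(\alpha,\alpha)X$, so
$$\tr H^2=(\alpha,\alpha)\tr XX^\dagger.$$
If $(\alpha,\alpha)\leq0$ then $H=0$. In that case $X$ is normal and nilpotent, hence zero, and a term of the first kind splits off.

We are left with roots of positive length. The Killing form $\mathcal K$ obeys
$$(\alpha,\alpha)\,\mathcal K(x,\bar x)=\mathcal K(\alpha,\alpha)=-\sum_\beta(\beta,\alpha)^2<0.$$
It is therefore negative semidefinite, and its kernel is the center. So the algebra is compact. On each simple ideal $\eta$ is a multiple of $\mathcal K$, and it is positive because the root vectors lie in $Q$. These are the terms of the second kind.

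\section{$N'=3$ vacua\label{N3}}

Let $z_1,z_2,z_3$ be the vectors $e_{23},e_{31},e_{12}$ built from three Killing spinors, so that $(z_i,z_j)=0$ and $\h{z_i}{z_j}=-\delta_{ij}$.

\medskip
{\it A gauging has a Minkowski vacuum with $N'=3$ if and only if $\xi=0$ and, up to a spectator, $F$ equals
\begin{equation}
F_0=m\,u_1\wedge u_2\wedge u_3,\qquad u_i=z_i+b_i,\label{n3}
\end{equation}
with $m\neq0$ and $b_1,b_2,b_3$ orthonormal complex vectors of $Q$.}

\medskip
The span $U$ of the $u_i$ is null, so all contractions of $F_0$ with $\bar F_0$ vanish. The Jacobi identity for $F_0$ is an equation in $\Lambda^4U=0$. Moreover $(F_0)_{z_i}=0$, and each plane $\ell_q$ meets $\spn(z_i)$. So (\ref{ks}) holds for every pair of the three spinors, and (\ref{n3}) has $N'=3$. The converse rests on the following lemma, which will be needed again for $N'=2$.

\step{A splitting lemma.}
{\it Let $\Pi\subset P$ be a subspace with $[\Pi,P]=0$, and put
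$$U=\{u\in[V,V]\;:\;\bar F_u=0,\ (u,\Pi)=0\}.$$
Then $\h U{[V,V]}=0$, the space $U$ is invariant under all the $F_y$, and $\dim U\leq6-\dim\Pi$. If equality holds and $U=[P,P]$, then up to a spectator $F$ lies in $\Lambda^3U$.}

\medskip
For $u\in U$ we have $\h u{[x,y]}=F(\bar u,x,y)=0$. So $U$ is null, and the bound follows from (A). For $p\in\Pi$ the operator $F_p$ acts within $Q$, and it is normal by (\ref{qc}). Its adjoint annihilates $U$, so $F_p$ does too. Hence $(F_yu,p)=0$. The other two conditions defining $U$ are gauge invariant, so $F_yU\subset U$.

Under the last hypothesis, $H=\bar U^\perp$ decomposes as $U\oplus\bar\Pi\oplus(H\cap Q)$. For $p\in P$ the operators $F_p$ and $\bar F_p$ act on $H/U$. They annihilate $\bar\Pi$ there, so they act on its positive complement. Since $\bar F_{[P,P]}=0$, each $F_p$ commutes with the adjoint of each $F_{p'}$. On a positive space this forces the $F_p$ to be normal and to commute. As $U=[P,P]$, we conclude that $F_uH\subset U$ for $u\in U$.

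The space $U$ is dual to $P/\Pi$. So there is a unique $F_0\in\Lambda^3U$ that agrees with $F$ on $P$. Put $F'=F-F_0$. Then $F'(P,P,\cdot)\subset U\cap Q=0$. For $u\in U$ we also have $F'_uP\subset U\cap Q=0$, so the image of $F'_u$ lies in $Q$. This image lies in $U$ as well, because $V=H+P$. Hence $F'_u=0$. The equation $F'_{\bar u}=0$ is immediate. Finally, the Jacobi four-form of $F_0$ lies in $\Lambda^4U$ and is opposite to that of $F'$, which vanishes on $P$. So it is zero, $F_0$ solves the constraints, and (\ref{spec}) applies.

\bigskip
We apply the lemma to $\Pi=\spn(z_i)$. Equation (\ref{ks}) holds for every unit $z\in\Pi$, so $[\Pi,\bar\Pi]=0$ and $F_z$ preserves $P$. On $P$ the operator $F_z$ is normal, maps $\Pi$ into $\bar\Pi$ and annihilates $\bar\Pi$. Being nilpotent, it vanishes, and $[\Pi,P]=0$. Then $[\bar\Pi,\bar\Pi]'=0$, and (\ref{qc}) gives $[P,P]=[\bar\Pi,\bar\Pi]\subset U$.

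If $F(\bar z_1,\bar z_2,\bar z_3)=0$, then $[P,P]\subset U\cap Q=0$ and $N'=4$. Otherwise $[P,P]$ has dimension three, and the lemma gives (\ref{n3}).

\step{The gauge groups.}
The generators $E_i=(F_0)_{\bar z_i}$ commute with their complex conjugates and satisfy
$$[E_i,E_j]=-m\,\epsilon_{ijk}S_{kl}E_l,\qquad S_{kl}=(b_k,b_l).$$
The algebra gauged by $F_0$ is this complex Lie algebra, regarded as a real one of dimension six. It depends only on the rank $r$ of $S$. For $r=0,1,2,3$ it is respectively $\C^3$, the Heisenberg algebra, $\mathfrak{iso}(2,\C)$ and $\mathfrak{sl}(2,\C)$. It is completely broken, since each generator maps some $\bar z_i$ to a non zero vector of $U$.

The real six-plane $U\oplus\bar U$ has $r$ positive, $r$ negative and $6-2r$ degenerate directions. Hence
$$n\geq6-r.$$
The bound is attained by taking $r$ of the $b_i$ real and the others isotropic. For $r=0$ the form $F_0$ lives on a real null six-plane. This is the model of \cite{tz,fp,dfv}.

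For $n=3$ only $r=3$ occurs. Let $e_1,\dots,e_6$ be a suitably oriented real unit frame of $P$, and $e_7,e_8,e_9$ one of $Q$. An example is given by taking for $f_\pm$ the real and imaginary parts of
\begin{equation}
m\bigwedge_{j=1}^3\Bigl(\frac{e_j+ie_{j+3}}{\sqrt2}+e_{j+6}\Bigr).\label{sl2c}
\end{equation}
The group is $\rSL(2,\C)\sim\rSO(3,1)$. It is simple, and yet $f_+$ and $f_-$ are linearly independent. This is possible because $\mathfrak{so}(3,1)$ has two invariant three-forms. It places the model outside the ansatz of one phase for each simple factor \cite{drw,w}.

The spectrum follows by counting. The theory has $32+3\cdot16=80$ states, and the $N=3$ graviton multiplet takes $16$. A single massive gravitino must lie in the long multiplet $[(\frac32),6(1),14(\frac12),14(0)]$ \cite{adfl0}, which takes the other $64$. So six of the twenty scalars are eaten and the other fourteen are massive. The vacuum has no flat direction, and the massless theory is pure $N=3$ supergravity. Supersymmetric Minkowski vacua of the $N=4$ theory with all moduli fixed were asked for in \cite{dvz}.

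\section{$N'=2$ vacua\label{N2}}

Let $x_\mu$ be a real basis of $P_4$ with $(x_\mu,x_\nu)=-\delta_{\mu\nu}$, and let $\omega^r_{\mu\nu}$, $r=1,2,3$, be the anti-selfdual 't Hooft matrices. The eigenspaces of $\omega^3$ are denoted by $P^+$ and $\bar P^+$. Given orthonormal vectors $b_\mu\in Q$, we put
$$u_\mu=x_\mu+b_\mu,\qquad\Omega_r=\tfrac12\omega^r_{\mu\nu}\,u_\mu\wedge u_\nu.$$

{\it A gauging has a Minkowski vacuum with $N'=2$ if and only if $\xi=0$ and, up to a spectator and an overall phase, $F$ equals one of the following forms $F_0$.
\begin{itemize}
\item[(a)] $F_0=k\wedge\omega$. Here $k\in P_2\oplus Q$ is a real null vector and $\omega$ is a real anti-selfdual form on $P_4$, both non zero.

\item[(b)] $F_0=(z+a)\wedge\sum_rM_r\Omega_r$, with $\sum M_r^2\neq0$. The six complex vectors $a,\bar a,b_\mu\in Q$ are orthonormal.

\item[(c)] $F_0=\sum_r\Omega_r\wedge v_r$, with the $b_\mu$ real. Here $v_r=M_rz+a_r$, with $\sum M_r^2\neq0$ and $a_r\in Q$ orthogonal to the $b_\mu$, and
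\begin{equation}
\sum_r(v_r,v_r)=0,\qquad\sum_r\h{v_r}{v_r}=0,\qquad\h{v_r}{v_s}\in\R.\label{gram}
\end{equation}

\item[(d)] $F_0=-\kappa\wedge E-\bar\kappa\wedge Z$, with $\kappa=z+a$ and $a,\bar a\in Q$ orthonormal. Here $E,Z\in Y\wedge\bar Y$, where $Y$ is the sum of $P^+$ and an isotropic subspace of $Q$ orthogonal to $a,\bar a$. On $Y$ one has $Z=\zeta\neq0$ and $E^\dagger E=|\zeta|^2$. The $P^+P^+$ block of $E$ is a scalar of modulus greater than $|\zeta|$.

\item[(e)] $F_0=\sum_r\Omega_r\wedge v_r-k\wedge G$, where the first term is of type (c) and $k\in P_2\oplus Q$ is a non zero real null vector. The vectors $b_\mu,v_r,k$ are mutually orthogonal, $v_1,v_2\in Q$ are real with equal non zero length, and $\mathrm{Im}\,v_3\in\R k$. The generator $G$ acts by $\omega^3$ on the $x_\mu$ and on the $b_\mu$, rotates $v_1,v_2$ so as to leave the first term invariant, and is zero elsewhere.
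\end{itemize}
The massive gravitinos are BPS in case (a) and long in all the others.}

\medskip
Family (a) is the Scherk--Schwarz gauging of $\mathrm U(1)\ltimes\R^4$ \cite{adfl,vz}. The $N'=2$ vacua of the $T^6/\Z_2$ orientifold are the members of (b) with real $b_\mu$, which also belong to (c).

\step{The listed forms are solutions.}
In each case (\ref{ks}) holds by inspection and $M$ is invertible (for (e) see (\ref{bps}) below). It remains to check the constraints.

The Jacobi four-form of $\kappa\wedge\Omega$, for any vector $\kappa$ and two-form $\Omega$, is proportional to
\begin{equation}
(\kappa,\kappa)\,\Omega\wedge\Omega-2\,\Omega\wedge\kappa\wedge\Omega(\kappa,\cdot).\label{jac}
\end{equation}
It vanishes in (a), which is real, and in (b), which has no contractions with its conjugate. In (c) the only contractions are among the $v_r$ and $\bar v_r$, and $\Omega_r\wedge\Omega_s\propto\delta_{rs}$. The constraints reduce to (\ref{gram}).

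In (d) the generators $E,Z,\bar E,\bar Z$ commute and fix $\kappa,\bar\kappa$. The other generators are $\kappa\wedge Ey+\bar\kappa\wedge Zy$, with $y\in Y\oplus\bar Y$, and their conjugates. Under the former, $F_0$ and $\bar F_0$ vary by multiples of $\kappa\wedge\bar\kappa\wedge[E,Z]y$ and $\kappa\wedge\bar\kappa\wedge(\bar ZZ-\bar EE)y$. Both are zero.

In (e) the cross term in the Jacobi identities is $k$ wedged with the variation of the first term under $G$, which vanishes. The imaginary part of $F_0$ is a multiple of $k\wedge\Omega_3$, and locality reduces to $[G,\Omega_3]=0$.

\step{The central charge.}
We turn to the converse. Put $Z=F_z$ and $E=F_{\bar z}$, so that $\bar Z=-Z^\dagger$ and $\bar E=-E^\dagger$. By (\ref{qc}) and (\ref{ks}) these four operators commute and annihilate $P_2$, and
\begin{equation}
\bar F_{Zx}=F_{\bar Ex},\qquad\bar F_{Ex}=F_{\bar Zx},\qquad E^\dagger E=Z^\dagger Z.\label{ez}
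\end{equation}
The third equation is the second one applied to $z$.

The operator $Z$ preserves $P$ and $Q$ and is normal. Its eigenspaces $V_\lambda$ grade both brackets, and we call $\lambda$ the charge. On $P_4$ it is anti-selfdual and normal, so we may take it proportional to $\omega^3$, with eigenvalue $\zeta$ on $P^+$.

For $x\in P_4$ write $Ex=Mx+Bx$ with $Bx\in Q$. In terms of positive norms, (\ref{ez}) gives
\begin{equation}
|Mx|^2=|\zeta|^2|x|^2+|Bx|^2.\label{bps}
\end{equation}
This is the BPS bound for the gravitinos. Their mass and central charge are fixed multiples of the singular values of $M$ and of $\zeta$, and the relative factor can be read from the Scherk--Schwarz model, where $B=0$ and the multiplet is short \cite{adfl,hls}. So the gravitinos are BPS exactly when $B=0$. Among (a)--(e) this happens only in (a).

\step{Zero central charge: families (b) and (c).}
Let $\zeta=0$, so that $[z,P]=0$, and let $U$ be the space of the splitting lemma for $\Pi=\C z$. By (\ref{ez}) it contains $EP_4$. Since $M$ is invertible, $EP_4$ has a basis $u_\mu=x_\mu+b_\mu$, and the $b_\mu$ are orthonormal because $U$ is null.

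Write $[x_\mu,x_\nu]=\omega^r_{\mu\nu}v_r$. Then $v_r\in M_rz+Q$, with $\sum M_r^2\neq0$. The constraints with four indices in $P_4$ are (\ref{gram}). The dimension of $U$ is five or four.

If it is five, $U$ contains a vector $\kappa=z+a$ with $a\in Q$. Write $v_r=M_r\kappa+q_r$ with $q_r\in Q$. As $\h U{v_r}=0$, we have $\h{v_r}{v_r}=\h{q_r}{q_r}$, and (\ref{gram}) gives $q_r=0$. Thus $[P,P]=U$, and the lemma gives $F_0=\kappa\wedge\sum M_r\Omega_r$. The second factor has rank four, so the vanishing of (\ref{jac}) forces $(\kappa,U)=0$. This is (b).

If it is four, then $U=EP_4$ is orthogonal to $\bar z$. Its invariance gives $(Ex,u)=(\bar z,F_xu)=0$ for $u\in U$. So $(b_\mu,b_\nu)=\h{b_\mu}{b_\nu}$, and the $b_\mu$ are real. Hence $U$ is real, and central for both brackets. The $v_r$ lie in $V'=(P_4\oplus U)^\perp$, and $F_0=\sum\Omega_r\wedge v_r$ is of type (c). The difference $F'=F-F_0$ obeys $F'(P,P,\cdot)=0$ and $F'_U=0$. We must show that $F'_{v_r}=F'_{\bar v_r}=0$.

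Let $f=\mathrm{Re}(e^{i\theta}F)$ and $w_{\mu\nu}=f(x_\mu,x_\nu,\cdot)$. The operators $D_\mu$ induced by $f_{x_\mu}$ on $U^\perp/U\simeq V'$ annihilate $P_2$. By (B) they commute, which means that $f(w_{\mu\nu},V',V')=0$. The Jacobi identity gives $D_{[\mu}w_{\nu\rho]}=0$, and then $D_\mu w_{\mu\nu}=0$ by anti-selfduality. It follows that $D_\rho D_\rho w_{\mu\nu}=0$, and by positivity $D_\rho w_{\mu\nu}=0$. This means that $f(w_{\mu\nu},P_4,V')=0$.

So $f(w_{\mu\nu},\cdot,V')=0$ for all $\theta$. Using $\bar F_{v_r}=F_{\bar v_r}$, we obtain $F(v_r,\cdot,V')=F(\bar v_r,\cdot,V')=0$. The same is true of $F_0$, and hence of $F'$. The other components of $F'_{v_r}$ and $F'_{\bar v_r}$ have a leg in $U$ or two legs in $P_4$, so they vanish too. This is (c).

\step{Non zero central charge: the operator $T$.}
From now on $\zeta\neq0$. The negative directions of $V$ lie in $V_0\supset P_2$ and in $V_{\pm\zeta}$. The other $V_\lambda$ are contained in $Q$. By (\ref{ez}), $E$ vanishes on $V_0\cap Q$, and hence on $V_0$.

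Choose a basis $y_1,y_2$ of $P^+$ with $\h{y_i}{y_j}=-\delta_{ij}$. Anti-selfduality and the Jacobi identity give
\begin{equation}
[y_i,\bar y_j]=\delta_{ij}v,\quad[y_1,y_2]=c,\quad
F_vy_1=[\bar y_2,c],\quad F_vy_2=-[\bar y_1,c],\label{asd}
\end{equation}
for some $v\in V_0$ and $c\in V_{2\zeta}$, with $(v,z)=-\zeta$. The grading sharpens (B):
\begin{itemize}
\item[(C)] If the space in (B) is graded by the charge and the combinations $D_{y_i}$ carry charge $\zeta$, then $D=0$. Indeed the $D_{y_i}$ are both normal and nilpotent.
\end{itemize}

On the charged subspace $\bigoplus_{\lambda\neq0}V_\lambda$ define $T=\bar EZ^{-1}$. By (\ref{ez}),
$$\bar F_x=F_{Tx},\qquad T^\dagger=\bar T=T^{-1},\qquad E=\bar ZT^{-1}.$$
So $T$ can be moved from one charged argument of $F$ to another. By locality it can also be moved among the four charged arguments of
$$R(w_1,w_2,w_3,w_4)=([w_1,w_2],[w_3,w_4]).$$
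In particular, eigenvectors of $T$ with different eigenvalues commute.

Let $Y\subset V_\zeta$ be the span of the spaces $T^lP^+$, and put $\cY=Y\oplus\bar Y$. The hermitian form on $Y$ is non degenerate, because $Y=P^+\oplus(Y\cap Q)$. Let $\cW\subset V_0$ be the real subspace formed by the vectors
$$h=\sum_{i,j}[\phi_{ij}y_i,\bar y_j],$$
where the $\phi_{ij}$ are Laurent polynomials in $T$. Put $\phi_h=\phi_{11}+\phi_{22}$. Moving $T$ inside $R$ and using (\ref{asd}), we find that $F_h=F_v\phi_h$ on charged vectors, and that
\begin{equation}
\h h{h'}=R(T\phi_h^\dagger\phi_{h'}\bar y_1,y_1,y_2,\bar y_2)=-\h{\phi_hc}{\phi_{h'}c}.\label{key}
\end{equation}
The last step is the Jacobi identity together with $\bar c=T[\bar y_1,\bar y_2]$. Since $c\in Q$, the space $\cW$ is negative semidefinite. By (A), $\dim\cW\leq2$.

Let $K\subset\cW$ be the kernel of the form (\ref{key}). It is real and null, and we claim that it is central. For $h\in K$ we have $\phi_hc=0$. Also $\phi_h\bar c=0$, since $c$ and $\bar c$ involve the same eigenvalues of $T$. By (\ref{asd}) and its analogue for the $\bar y_i$, the operator $F_h$ annihilates $P_4$. It annihilates $P_2$ because $Z$ and $E$ vanish on $V_0$. So $F_h$ and $F_h^\dagger$ act within $Q$, and $F_h^\dagger$ commutes with the $F_{\bar y_j}$. But $F_h$ is a sum of commutators with the $F_{\bar y_j}$. Hence $\tr F_h^\dagger F_h=0$ and $F_h=0$.

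Let $\chi$ be the minimal polynomial of $T$ on $c$. Its roots are simple and of modulus one, and its degree is $\dim\cW-\dim K$. For any Laurent polynomial $\phi$ in $T$, the vector $h=[\phi\chi(T)y_i,\bar y_j]$ lies in $K$, and
$$(h,z)=\zeta\h{y_j}{\phi\chi(T)y_i},\qquad(h,\bar z)=-\bar\zeta\h{y_j}{T^{-1}\phi\chi(T)y_i}.$$
If $K=0$, the non degeneracy of $Y$ gives $\chi(T)Y=0$. If $K$ is a real line, the ratio of these two products is a fixed phase, and
\begin{equation}
(T-t')\chi(T)Y=0\qquad\hbox{for some }|t'|=1.\label{line}
\end{equation}
Only three possibilities remain:
\begin{itemize}
\item[(i)] $c=0$;
\item[(ii)] $c\neq0$, and $T$ is diagonalizable on $Y$ with at most two eigenvalues, of modulus one;
\item[(iii)] $c\neq0$, $\dim K=1$, $Tc=tc$ and $(T-t)^2Y=0\neq(T-t)Y$.
\end{itemize}

\step{Case (i): families (a) and (d).}
Here $K=\cW$ contains $[P_4,P_4]\neq0$. If $\dim K=1$, eq.~(\ref{line}) with $\chi=1$ gives $Y=P^+$. Conversely $Y=P^+$ implies that $T$ is a scalar on $Y$, so that $\dim K=1$.

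For $f=\mathrm{Re}(e^{i\theta}F)$ and $x\in P_4$, the operator $f_x$ acts on $K^\perp/K$ and annihilates $P_4$ there. If $\dim K=1$ it also annihilates the real vector $p\in P_2\cap K^\perp$, since $f_xp$ lies in $\cY=P_4$ and is orthogonal to $P_4$. In both cases all the negative directions are annihilated. So (C) gives $F(P_4,K^\perp,K^\perp)=0$, and moving $T$ we get $F(\cY,K^\perp,K^\perp)=0$.

Thus for $y\in\cY$ and $w\in\cY^\perp\cap K^\perp$ the bracket $[y,w]$ lies in $K$. It is orthogonal to $P_2$, because $Z$ and $E$ preserve $\cY$. So it is zero. Now $\cY^\perp=P_2+(\cY^\perp\cap K^\perp)$. Hence the part $F_0$ of $F$ with a leg in $\cY$ lies in $K\wedge\Lambda^2\cY$, and it is fixed by the restrictions of $Z$ and $E$ to $\cY$.

For $\dim K=1$ this gives (a). For $\dim K=2$ we have $K=\spn(\kappa,\bar\kappa)$ with $\kappa=z+a$, and we get (d). The rest of $F$ lives on $\cY^\perp$ and satisfies (\ref{spec}), because $K$ is central.

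\step{Case (ii) does not occur.}
Fix an eigenvalue of $T$ on $Y$, and change the phase of $F$ so that it equals $1$. The projector on its eigenspace is a combination of $1$ and $T$. So the projections $y_i'$ of the $y_i$ obey relations of the form (\ref{asd}), with vectors $v'$ and $c'$. Taking the product with $z$ gives $\h{y'_i}{y'_j}=\nu\delta_{ij}$, and $\nu\neq0$ since $Y$ is non degenerate. Therefore $P'=\spn(y'_i,\bar y'_i)$ is a definite real four-plane, on which the bracket is anti-selfdual. Also $F_x=\bar F_x$ for $x\in P'$.

For $x\in P'$ let $D_x$ be the $P'^\perp P'^\perp$ block of $F_x$. For $w\in P'^\perp$ let $\tau_w$ be the $P'P'$ block of $F_w$, which is anti-selfdual. Then
$$([F_x,F_{x'}]w,w')=([D_x,D_{x'}]w,w')+([\tau_w,\tau_{w'}]x,x').$$
So $[D_x,D_{x'}]$ is anti-selfdual. The $D_x$ annihilate $P_2$ and the other eigenspace of $T$ in $\cY$. Hence they act on a positive space, and they vanish by (C).

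It follows that $[y'_1,c']=0$ and $F_{v'}y'_i=\gamma y'_i$, where $\gamma\nu=\h{c'}{c'}$ by (\ref{asd}). On one hand $F_{v'}c'=2\gamma c'$. On the other hand $F_{v'}c'=[y'_1,[\bar y'_1,c']]=-\gamma c'$. So $c'=0$. Summing over the eigenvalues gives $c=0$, a contradiction.

\step{Case (iii): family (e).}
Choose the phase of $F$ so that $t=1$. On $Y$ the operator $T-1$ is antihermitian and has square zero, so its image is null. Its $P^+P^+$ block is a scalar. Hence $(T-1)y_i=\beta u_i$, with $u_i\in y_i+Q$ and $\beta\neq0$ imaginary, and likewise $(T-1)\bar y_i=\beta\bar u_i$.

The space $J=\spn(u_i,\bar u_i)$ is real and null. It has a basis $x_\mu+b_\mu$ with real orthonormal $b_\mu$, and $\cY=P_4\oplus J$. Moving $T-1$ through the brackets, we find that the only non zero brackets of $J$ with $\cY$ are
$$[u_i,\bar y_j]=[y_i,\bar u_j]=i\delta_{ij}k,\qquad ik=-\beta^{-1}(v+\bar v).$$
The vector $k$ is real and spans $K$, and $(ik,z)=-\zeta=(v,z)$. In the same way $[\bar y_1,\bar y_2]=\bar c$, and $F_k=0$ gives $F_vJ=0$.

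On $k^\perp/K$ the operators $F_u=\bar F_u$, $u\in J$, commute. They annihilate $P_4$ and $v$, which by (\ref{key}) span five negative directions. By (C) they vanish, so $[J,k^\perp]\subset K$. Since $V=k^\perp+\C z$, the null space $I=J\oplus K$ is an ideal for both brackets.

Let $p\in P_2\cap k^\perp$ be real and non zero, and let $f=\mathrm{Re}(e^{i\theta}F)$. For $x\in P_4$ we have $f_xp\in\cY\cap J^\perp=J$. So the $f_x$ annihilate the negative direction of $I^\perp/I$, and (C) gives $[P_4,I^\perp]\subset I$.

Put $\cX=\cY\oplus\spn(c,\bar c)$ and take $w\in\cX^\perp\cap k^\perp$. The brackets $[w,P_4]\subset I$ and $[w,J]\subset K$ are orthogonal to $z$. So the first lie in $J$ and the second vanish. Taking products with $P_4$ we obtain
$$[w,y_i]=-(w,v)u_i,\qquad[w,\bar y_i]=(w,v)\bar u_i.$$
The Jacobi identity then gives $[w,c]=[w,\bar c]=[w,v]=0$.

The space $\cX^\perp$ is spanned by $z$ and these vectors $w$, and $z$ acts by the charge. So all the components of $F$ with a leg in $\cX$ are now known. They are those of
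$$F_0=\sum_r\Omega_r\wedge v_r-k\wedge G,\qquad
\omega^r_{\mu\nu}v_r=[x_\mu,x_\nu]+G(x_\mu,x_\nu)k,$$
where $G$ is the real generator on $\cX$ equal to $i$ on $Y$ and to $2i$ on $c$.

Up to real factors, $v_1$ and $v_2$ are the real and imaginary parts of the isotropic vector $c$, and $v_3$ is $iv+k$. The latter is orthogonal to $z$ and $k$, and its imaginary part lies in $\R k$. The equations (\ref{gram}) are again the constraints on $P_4$. So $F_0$ is of type (e). The rest of $F$ lives on $\cX^\perp$, and its contractions with $k$ and $v$ vanish. It satisfies (\ref{spec}), and the classification is complete.

\step{The number of vector multiplets.}
Family (a) needs $n\geq1$, and (b) needs $n\geq6$. In (d) the vectors $By_1,By_2$ are independent by (\ref{bps}). With their conjugates and $a,\bar a$ they give $n\geq6$, which is attained when $E/|\zeta|$ is a boost. In (e) the vectors $b_\mu,v_1,v_2$ and the $Q$ component of $k$ give $n\geq7$. This is attained with $z=(p_1+ip_2)/\sqrt2$, $k=p_1+a$, $v_3=p_2-ik$ and $|v_1|^2=|v_2|^2=\frac12$.

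Suppose that (c) occurs with $n\leq5$. The $a_r$ are then complex numbers, and (\ref{gram}) says that $\sum a_r^2=0$, $|a|=|M|$ and $\mathrm{Im}\,\bar a_ra_s=\mathrm{Im}\,\bar M_rM_s$. The identity
$$2\sum_{r,s}(\mathrm{Im}\,\bar a_ra_s)^2=|a|^4-\Bigl|\sum_ra_r^2\Bigr|^2,$$
applied to $a$ and to $M$, gives $\sum M_r^2=0$, which is excluded. So long gravitinos require $n\geq6$, although the counting of states would allow $n=3$ \cite{hls}.

Finally, for a purely electric gauging $F$ is real up to a phase. Then $E$ is a multiple of $\bar Z$, so $B=0$ and we are in case (a). The only vector multiplet in the gaugino shift is the one along the $Q$ component of $k$. Together with Section \ref{N4}, this solves the problem of \cite{hls} for all $n$.

\section{Summary}

We have classified the Minkowski vacua with at least two supersymmetries of the general gauged $N=4$ Lagrangian. The $\rSL(2,\R)$ factor of the duality group is never gauged. Up to the spectators of Section \ref{N4}, the gauging is (\ref{n3}) for $N'=3$ and one of (a)--(e) for $N'=2$.

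BPS gravitinos come only from the Scherk--Schwarz flat group. This group also accounts for every breaking to $N'=2$ if the gauging is electric or if $n\leq5$. Long gravitinos allow more, including the simple group (\ref{sl2c}), which leaves no modulus.

The analysis is classical and four dimensional. It does not cover $N'=1$ or $N'=0$, since the anti-selfduality on which it relies needs two Killing spinors. We have also not determined which of the solutions have a string origin.

\end{document}
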